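# A short proof of the link theorem for inner non-degenerate mixed polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo dos Santos, Bode and Sanchez Quiceno proved that the link of a nice, inner non-degenerate mixed polynomial $f:\mathbb C^2\to\mathbb C$ is obtained by nesting the links of its edge functions. We prove this by taking a single limit. On an explicit family of small spheres, a positive multiple of $f$ converges in $C^1$ to one function on $S^3$. This function has $0$ as a regular value, and its zero set is the nested link. The same argument shows that the singularity is weakly isolated, and it also describes the link when $f$ is not nice.

## 1. The theorem

### Definitions

Let $f$ be a polynomial in $u,\bar u,v,\bar v$. Write $f=\sum f_{mn}$, where $f_{mn}$ collects the monomials of degree $m$ in $(u,\bar u)$ and degree $n$ in $(v,\bar v)$. Then
$$f_{mn}(au,bv)=a^mb^nf_{mn}(u,v)\qquad(a,b>0).$$
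The *support* of $f$ is the set of $(m,n)$ with $f_{mn}\ne0$. The *Newton polygon* is the convex hull of the support plus $\mathbb R_{\ge0}^2$.

Let $E_1,\dots,E_N$ be its compact edges, steepest first. As in [1], we assume $N\ge1$. Let $f_i$ be the sum of the $f_{mn}$ on $E_i$. For $0<j<N$, let $f_{\Delta_j}$ be the term at the vertex $\Delta_j=E_j\cap E_{j+1}$.

Call a smooth map to $\mathbb C$ *regular* if it has real rank $2$ at each of its zeros. Following [1], $f$ is *inner non-degenerate* if

* $f_1$ is regular on $\{v\ne0\}$ and $f_N$ is regular on $\{u\neq0\}$;
* every $f_i$ and every $f_{\Delta_j}$ is regular on $(\mathbb C^*)^2$.

It is *nice* if no $f_{\Delta_j}$ has a zero in $(\mathbb C^*)^2$. The *link of $f$* is $\{z\in S^3:f(\rho z)=0\}$ for small $\rho>0$, where $S^3\subset\mathbb C^2$ is the unit sphere.

Let $L_i$ be the zero set of $f_i$ in $M_i$, where for $N\ge2$
$$M_1=\mathbb C\times S^1,\qquad M_i=\mathbb C^*\times S^1\quad(1<i<N),\qquad M_N=S^1\times\mathbb C.$$
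When the $L_i$ are links, the *nested link* $L([L_1,\dots,L_{N-1}],L_N)$ of [1] is $\bigcup_i\iota_i(L_i)\subset S^3$, where
$$\iota_i(u,v)=\Big(\delta_iu,\sqrt{1-\delta_i^2|u|^2}\,v\Big)\quad(i<N),\qquad \iota_N(u,v)=\Big(\sqrt{1-\delta_N^2|v|^2}\,u,\ \delta_Nv\Big).$$
Here $0<\delta_1\ll\dots\ll\delta_{N-1}\ll1$ and $0<\delta_N\ll1$, so that $|u|$ is smaller on $\iota_i(L_i)$ than on $\iota_j(L_j)$ whenever $i<j$.

For $N=1$, the definition in [1] places $L_1=L_N$ in two different solid tori. We then take $M_1=S^3$, which covers both, and the nested link is $L_1$ itself. Some such reading is necessary: the link of $uv(u+v)$ has three components, and each solid torus contains only two of them.

Put $\sigma=|u|^2$ on $S^3$. The tori $T_j=\{\sigma=j/N\}$, $0<j<N$, cut $S^3$ into open *layers* $A_1,\dots,A_N$, numbered by increasing $\sigma$. For $i<N$, a *radial chart* is a diffeomorphism $\theta_i:A_i\to M_i$ of the form
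$$\theta_i(u,v)=\big(c(|u|^2)\,u,\ v/|v|\big),\qquad c\text{ smooth},\ c>0,\ c'\ge0.$$
For $i=N>1$, exchange the roles of $u$ and $v$. For $N=1$, the chart is the identity.

**Theorem.** *Let $f$ be inner non-degenerate.*

1. *$f$ is regular on a punctured neighbourhood of $0$. That is, the singularity is weakly isolated.*
2. *There are radial charts $\theta_i$, depending only on the slopes of the edges, such that the closure $K$ of $\bigcup_i\theta_i^{-1}(L_i)$ is a smooth link ambient isotopic to the link of $f$.*
3. *If $f$ is nice, then the $L_i$ are (possibly empty) links, and the link of $f$ is ambient isotopic to $L([L_1,\dots,L_{N-1}],L_N)$.*

### Previous work

Oka [9] introduced Newton non-degeneracy for mixed polynomials. He proved part 1 for convenient non-degenerate $f$, and counted the components of the link under a condition on the vertices.

Part 3 is the main theorem of Araújo dos Santos, Bode and Sanchez Quiceno [1, Theorem 1.1], and part 1 is also theirs. Their proof has three stages:

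* weak isolatedness, by curve selection with nine subcases and further cases at the axes (Proposition 3.6);
* construction of a sublink for each edge, by the implicit function theorem (Lemma 5.4);
* exclusion of further components, by a second curve selection argument with cases according to the slope of the curve (Theorem 5.5).

Espinel Leal and Sanchez Quiceno [7] recover part 3, with slightly different $L_i$, from their theory of link-constant deformations of inner Khovanskii non-degenerate maps. They also show, without niceness, that the link depends only on the terms on the Newton boundary. Bode [4] characterizes the links that occur for nice $f$. The picture of the nested link in layers appears in [2].

### What is new

The proof below replaces the three stages by one application of the stability of regular zero sets, on the whole of $S^3$. It never examines the critical point equations of $f$, and there are no further components to exclude. It uses no result of [1] or [7]. Curve selection enters only in the standard comparison with round spheres (Lemma 2), which does not involve the Newton polygon.

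The proof also gives part 2, an explicit description of the link without niceness. I have not found this description in the literature.

The auxiliary polynomial $F$ below is the homogenization used in toric geometry (Cox [5]). Part 2 is in the spirit of Viro's patchworking [10] and Oka's polar modifications [9]. No theorem from these sources is needed.

## 2. Preliminaries

We use two textbook facts.

**Stability.** If $g_t:S^3\to\mathbb C$, $t\in[0,1]$, is a smooth family of regular maps, then the zero sets of $g_0$ and $g_1$ are smoothly ambient isotopic. (Integrate a vector field $X_t$ with $dg_t(X_t)=-\partial_tg_t$ along the zeros.) Regularity is a $C^1$-open condition on $S^3$. Hence every smooth map sufficiently $C^1$-close to a regular map is regular and has an ambient isotopic zero set.

**Curve selection** ([8, §3], [3, §8.1]). If $0$ lies in the closure of a semialgebraic set $W$, there is a real analytic arc $\gamma$ with $\gamma(0)=0$ and $\gamma(\tau)\in W$ for small $\tau>0$.

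The first lemma provides one function for each layer.

**Lemma 1.** *There are smooth functions $x_1^\varepsilon,\dots,x_N^\varepsilon:[0,1]\to[0,1]$ of $\sigma$, depending continuously on $\varepsilon\ge0$, such that:*

(a) *$x_i^\varepsilon\to x_i^0$ in $C^1$ as $\varepsilon\to0$, and $x_i^0$ vanishes exactly on $[\frac{i-1}N,\frac iN]$.*

(b) *For $\varepsilon>0$, each product $x_1^\varepsilon\cdots x_j^\varepsilon$ is positive and nondecreasing. The full product $r_\varepsilon=x_1^\varepsilon\cdots x_N^\varepsilon$ is constant, and $r_\varepsilon\to0$ as $\varepsilon\to0$.*

*Proof.* Let $\phi(y)=ye^{-1/y^2}$, with $\phi(0)=0$. This function is strictly increasing and flat at $0$, so $|\phi|$ is smooth. Put $h_0=1$, $h_N=-1$, and $h_j=\phi(\sigma-j/N)$ for $0<j<N$. Then $h_0>h_1>\dots>h_N$. Define
$$s_j=\sqrt{h_j^2+\varepsilon}+h_j,\qquad t_j=\sqrt{h_j^2+\varepsilon}-h_j,\qquad x_i^\varepsilon=\frac{s_i+t_{i-1}}{s_{i-1}+t_i}.$$
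The numerator is nonnegative, and the denominator exceeds it by $2(h_{i-1}-h_i)>0$.

(a) The function $\sqrt{h_j^2+\varepsilon}$ tends uniformly to $|h_j|$. Their derivatives differ in absolute value by
$$h_j'\Big(1-|h_j|\big/\sqrt{h_j^2+\varepsilon}\Big).$$
This decreases to $0$ at every point, because $h_j'=0$ where $h_j=0$. By Dini's theorem the convergence is uniform. Hence $x_i^\varepsilon\to x_i^0$ in $C^1$. For $\varepsilon=0$, the numerator vanishes exactly where $h_i\le0\le h_{i-1}$, which is the stated interval.

(b) Since $s_it_i=s_{i-1}t_{i-1}=\varepsilon$, we have $x_i^\varepsilon=s_i/s_{i-1}$. So $x_1^\varepsilon\cdots x_j^\varepsilon=s_j/s_0$. Here $s_j$ is a positive increasing function of $h_j$, while $s_0=\sqrt{1+\varepsilon}+1$ and $s_N=\sqrt{1+\varepsilon}-1$ are constants. ∎

The second lemma is a case of the classical fact that a link does not depend on the shape of the small sphere [6]. We include a proof, using the argument of Milnor [8, Corollary 3.4].

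A *monotone sphere* is a map $\Phi:S^3\to\mathbb C^2$ of the form
$$\Phi(u,v)=(a(\sigma)u,\ bv),$$
where $a$ is smooth, positive and nondecreasing, and $b$ is a positive constant.

**Lemma 2.** *Let $f:\mathbb C^2\to\mathbb C$ be any real polynomial map that is regular on a punctured neighbourhood of $0$. Then there is $\delta>0$ such that, for all monotone spheres $\Phi$ with $a,b<\delta$, the maps $f\circ\Phi$ are regular and have ambient isotopic zero sets.*

Round spheres are the case $a=b=\rho$, so all these zero sets represent the link of $f$.

*Proof.* Let $W$ be the set of zeros $w\ne0$ of $f$ at which some form $\alpha\,d|u|^2+\beta\,d|v|^2$ with $\alpha,\beta>0$ vanishes on $\ker df_w$. This set is semialgebraic.

Suppose $0\in\overline W$, and take an arc $\gamma$ from curve selection. Along $\gamma$, each of the analytic functions $|u|^2$ and $|v|^2$ is identically zero or has positive derivative for small $\tau>0$. They are not both identically zero. So every such form is positive on $\gamma'(\tau)\in\ker df$, a contradiction. We may therefore choose $\delta$ so that the punctured $\delta$-ball misses $W$ and $f$ is regular on it.

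A monotone sphere is an immersion, because the derivative of $u\mapsto a(|u|^2)u$ has the positive eigenvalues $a$ and $a+2\sigma a'$. It pulls $|u|^2$ and $|v|^2$ back to $\sigma a^2$ and $b^2(1-\sigma)$. So the image of $d\Phi$ is the kernel of the nonzero form
$$b^2\,d|u|^2+(\sigma a^2)'\,d|v|^2,$$
whose coefficients are positive. If $a,b<\delta$, this hyperplane does not contain $\ker df$ at any zero of $f$. Hence $f\circ\Phi$ is regular.

The monotone spheres with $a,b<\delta$ form a convex set, so stability finishes the proof. ∎

## 3. Proof of the theorem

Write $g\doteq g'$ if $g$ and $g'$ differ by a smooth positive factor. Such a factor changes neither the zero set nor regularity.

Choose normal vectors $(p_i,q)$ to the edges $E_i$, with positive integer entries and a common $q$. Then $p_1>\dots>p_N$. For suitable integers $d_i$, the function
$$\ell_i(m,n)=p_im+qn-d_i$$
is nonnegative on the support of $f$, and vanishes there exactly on $E_i$. Define the polynomial
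$$F(x_1,\dots,x_N;z)=\sum_{m,n}x_1^{\ell_1(m,n)}\cdots x_N^{\ell_N(m,n)}f_{mn}(z).$$
Setting $x_i=0$ deletes exactly the terms off $E_i$. Substitute the functions of Lemma 1 to obtain smooth maps
$$G_\varepsilon:S^3\to\mathbb C,\qquad G_\varepsilon(z)=F\big(x_1^\varepsilon(\sigma),\dots,x_N^\varepsilon(\sigma);z\big).$$
Since $F$ is a polynomial, Lemma 1(a) gives
$$G_\varepsilon\to G_0\quad\text{in }C^1(S^3).\tag{1}$$

### Step 1. For $\varepsilon>0$, $G_\varepsilon$ is $f$ on a small sphere

Put $a_\varepsilon=\prod_i(x_i^\varepsilon)^{p_i}$, $b_\varepsilon=r_\varepsilon^q$ and $\Phi_\varepsilon(u,v)=(a_\varepsilon u,b_\varepsilon v)$. By the definition of the $\ell_i$,
$$G_\varepsilon=\prod_i(x_i^\varepsilon)^{-d_i}\cdot f\circ\Phi_\varepsilon\ \doteq\ f\circ\Phi_\varepsilon.\tag{2}$$
With $p_{N+1}=0$, we have $a_\varepsilon=\prod_j(x_1^\varepsilon\cdots x_j^\varepsilon)^{p_j-p_{j+1}}$, which is nondecreasing by Lemma 1(b). So $\Phi_\varepsilon$ is a monotone sphere, and $a_\varepsilon,b_\varepsilon\le r_\varepsilon\to0$.

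### Step 2. $G_0$ is regular and its zero set is $K$

*On the layer $A_i$*, only $x_i^0$ vanishes, so only the terms on $E_i$ survive. On that edge, $\ell_j=(p_j-p_i)m+d_i-d_j$. Therefore
$$G_0(u,v)\doteq f_i(\mu u,v),\qquad\text{where }\ \mu=\prod_{j\ne i}(x_j^0)^{p_j-p_i}.$$
The function $\mu$ is nondecreasing in $\sigma$, being the limit of $a_\varepsilon/r_\varepsilon^{p_i}$. If $i>1$, it tends to $0$ at $T_{i-1}$, where $x_{i-1}^0$ vanishes. If $i<N$, it tends to $\infty$ at $T_i$, where $x_{i+1}^0$ vanishes. Hence
$$\theta_i(u,v)=\Big(\frac{\mu u}{|v|^{p_i/q}},\frac v{|v|}\Big)\quad(i<N),\qquad\theta_N(u,v)=\Big(\frac u{|u|},\frac v{(\mu|u|)^{q/p_N}}\Big)$$
are radial charts onto the $M_i$. For $N=1$ we have $\mu=1$, and we take the identity instead.

The point $\theta_i(u,v)$ lies on the orbit of $(\mu u,v)$ under the scaling $(u,v)\mapsto(\lambda^{p_i}u,\lambda^qv)$, $\lambda>0$. This scaling multiplies $f_i$ by $\lambda^{d_i}$. So
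$$G_0\doteq f_i\circ\theta_i\quad\text{on }A_i.\tag{3}$$
At a point of $L_i$, the differential $df_i$ has rank $2$ by hypothesis. It vanishes along the orbit, which is transverse to $M_i$. Thus $f_i|_{M_i}$ is regular. By (3), $G_0$ is regular on $A_i$, with zero set $\theta_i^{-1}(L_i)$.

*On the torus $T_j$*, exactly $x_j^0$ and $x_{j+1}^0$ vanish, so
$$G_0|_{T_j}\doteq f_{\Delta_j}|_{T_j}.\tag{4}$$
At a zero, $df_{\Delta_j}$ has rank $2$ by hypothesis. It vanishes in the directions of $|u|$ and $|v|$ by homogeneity. So $G_0$ has rank $2$ there even after restriction to $T_j$.

Hence $G_0$ is regular on $S^3$, and its zero set is a smooth link transverse to the tori. This link is the closure of its part in the layers, which is $K$.

### Step 3. Conclusion

By (1), (2) and stability, there is $\varepsilon_0>0$ such that
$$f\circ\Phi_\varepsilon\text{ is regular, with zero set ambient isotopic to }K,\quad\text{for }0<\varepsilon\le\varepsilon_0.\tag{5}$$

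*Part 1.* The sphere $\Phi_{\varepsilon_0}$ has winding number $1$ about the origin, and hence about every point $w$ near the origin. If $w\ne0$, then $\Phi_\varepsilon$ has winding number $0$ about $w$ for small $\varepsilon$. So $w$ lies on $\Phi_\varepsilon(S^3)$ for some $\varepsilon\in(0,\varepsilon_0]$. If $f(w)=0$, then (5) shows that $df_w$ has rank $2$.

*Part 2.* By part 1, Lemma 2 applies. For small $\varepsilon$, it shows that the zero set in (5) is ambient isotopic to the link of $f$.

*Part 3.* For $N=1$ this is part 2, so let $N\ge2$. If $f$ is nice, then $K$ misses the tori by (4). So each $L_i=\theta_i(K\cap A_i)$ is compact, and is a link.

It remains to compare the two placements $\theta_i^{-1}$ and $\iota_i$ of $L_i$ in $S^3$. For $i<N$, both have the form
$$(u,v)\mapsto\Big(\sqrt\kappa\,u,\ \sqrt{1-\kappa|u|^2}\,v\Big),$$
where $\kappa$ is a smooth positive function of $|u|^2$, and $\sigma=\kappa|u|^2$ has positive derivative with respect to $|u|^2$. For $i=N$ the same holds with $u,v$ exchanged and $1-\sigma$ in place of $\sigma$.

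Interpolate linearly between the two choices of $\kappa$. This gives a smooth isotopy of each $L_i$, along which $\sigma$ varies linearly. At both ends, $\sigma$ is smaller on the image of $L_i$ than on that of $L_j$ for $i<j$. The same therefore holds throughout, and the pieces stay disjoint. By isotopy extension, $K$ is ambient isotopic to $L([L_1,\dots,L_{N-1}],L_N)$. ∎

## 4. An example that is not nice

Let
$$f=\operatorname{Re}u\operatorname{Re}v+\mathrm i\operatorname{Im}u\operatorname{Im}v+(1+\mathrm i)(|u|^4+|v|^4).$$
The vertices are $(0,4)$, $(1,1)$ and $(4,0)$. The term at $(1,1)$ has eight zeros on $T_1$, all regular. They are the points where one of $u,v$ is real and the other is imaginary.

The set $L_1$ consists of the four open arcs
$$v=e^{\mathrm it},\qquad u=-\sec t-\mathrm i\csc t,\qquad t\notin\tfrac\pi2\mathbb Z.$$
Along them the real derivative of $f_1$ in $u$ is invertible. The set $L_2$ is obtained by exchanging $u$ and $v$. So $f$ is inner non-degenerate but not nice.

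For each open quadrant $Q\subset\mathbb C$, one arc of $L_1$ and one arc of $L_2$ lie in $(-Q)\times Q$. In $K$, these two arcs have the same two endpoints on $T_1$. By part 2, the link of $f$ consists of the four resulting circles.

## References

1. R. N. Araújo dos Santos, B. Bode, E. L. Sanchez Quiceno, *Links of singularities of inner non-degenerate mixed functions*, Bull. Braz. Math. Soc. (N.S.) 55 (2024), Paper No. 34. Statements and numbering refer to arXiv:2208.11655.
2. R. N. Araújo dos Santos, B. Bode, T. de Paiva, E. L. Sanchez Quiceno, *Essential tori associated with links of mixed singularities*, arXiv:2604.25517.
3. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
4. B. Bode, *Links of inner non-degenerate mixed functions, Part II*, arXiv:2307.15340.
5. D. A. Cox, *The homogeneous coordinate ring of a toric variety*, J. Algebraic Geom. 4 (1995), 17–50.
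6. A. H. Durfee, *Neighborhoods of algebraic sets*, Trans. Amer. Math. Soc. 276 (1983), 517–530.
7. J. D. Espinel Leal, E. L. Sanchez Quiceno, *Topological triviality and link-constancy in deformations of inner Khovanskii non-degenerate maps*, arXiv:2504.18816.
8. J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton University Press, 1968.
9. M. Oka, *Non-degenerate mixed functions*, Kodai Math. J. 33 (2010), 1–62.
10. O. Viro, *Patchworking real algebraic varieties*, arXiv:math/0611382.
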